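# Deleting two layers of a sorting network: depth lower bounds without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t_n$ be the least depth of a sorting network on $n$ channels. The theorem that $t_n\ge10$ for $n\ge17$ was proved with about ten CPU-months of SAT solving. We show in a few lines that $t_n\ge t_{\lceil n/2\rceil}+2$, and we prove by hand that $t_{11}\ge8$. This gives a computer-free proof of the ten-layer bound for all $n\ge21$. **It does not give the theorem at full strength: for $17\le n\le20$ we prove only nine layers.** Combined with the known value $t_{13}=9$, the recurrence also gives $t_n\ge11$ for $n\ge25$, improving the recorded bound of ten for $25\le n\le32$.

## 1. Known and new results

The known exact values are as follows.

| $n$ | 2 | 3–4 | 5–6 | 7–8 | 9–10 | 11–12 | 13–16 | 17 |
|---|---|---|---|---|---|---|---|---|
| $t_n$ | 1 | 3 | 5 | 6 | 7 | 8 | 9 | 10 |

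The lower bounds for $n\le8$ are due to Floyd and Knuth; see [6]. The others were obtained by computer.

- Parberry [7] proved $t_9\ge7$ by a search on a supercomputer.
- Bundala and Závodný [2] proved $t_{11}\ge8$ and $t_{13}\ge9$ by SAT solving; see also [1].
- Ehlers and Müller [4] and Codish, Cruz-Filipe, Ehlers, Müller and Schneider-Kamp [3] proved $t_{17}=10$. The lower bound in [3] refutes 609 SAT instances in $27.63\cdot10^6$ CPU seconds.

Wang's 2025 table [10] lists ten as the best lower bound for every $17\le n\le32$, in each case citing [3].

We prove two theorems, using no computation and no lemma from these papers.

**Theorem A.** For $n\ge3$, we have $t_n\ge t_{\lceil n/2\rceil}+2$.

**Theorem B.** $t_{11}\ge8$.

**Corollary C.** We have $t_9\ge7$, $t_n\ge9$ for $n\ge17$, and $t_n\ge10$ for $n\ge21$.

Indeed, starting from $t_2=1$, Theorem A gives
$$t_3\ge3,\qquad t_5\ge5,\qquad t_9\ge7,\qquad t_{17}\ge9.$$
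With Theorem B it gives $t_{21}\ge10$, and $t_n$ is nondecreasing.

Applying Theorem A to the computer-assisted bounds $t_{13}\ge9$ and $t_{17}\ge10$ gives the only result here that depends on a computation.

**Corollary D.** We have $t_n\ge11$ for $n\ge25$, and $t_n\ge12$ for $n\ge33$.

To my knowledge, Theorem A and Corollary D are new, and Theorem B and Corollary C had only computer-assisted proofs. Section 7 also gives a short proof, at full strength, of the structural theorem of [3] about the last layers of a network.

**Earlier ideas used.** Pruning a network with inputs $\pm\infty$ is classical and underlies Van Voorhis's size bounds [9]. Plaxton and Suel [8] maintain sets of uncompared values to bound the depth of shuffle-based networks. The path-and-cycle structure of two layers is used in [1] to enumerate prefixes. Counting the channels on which a rank can lie near the end of a network is in the spirit of Kahale et al. [5].

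## 2. Conventions and pruning

A comparator $p$ acts on two channels. It puts the minimum on one of them, denoted $p^-$, and the maximum on the other, denoted $p^+$. A *layer* is a possibly empty set of comparators on disjoint channels. A channel that the layer does not use is *idle*.

A network *sorts* a set of inputs if one fixed ordering of the channels makes all the corresponding outputs nondecreasing. Standard networks, in which the minimum always goes to the lower-numbered channel, are a special case. The usual untangling procedure turns any sorting network in our sense into a standard one of the same depth [6, Exercise 5.3.4-16], so $t_n$ has its usual meaning.

If $P$ is a partial order on the channels, a network *sorts $P$* if it sorts all inputs satisfying the inequalities of $P$. *Duality* means reversing the order of the values and the direction of every comparator.

A *pattern* is an order-preserving map
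$$P\longrightarrow\{-\infty<*<+\infty\}.$$
Channels marked $*$ are *stars* and receive finite values. The others receive the indicated *constants*. For an ordinary sorting network, $P$ has no relations and every map is a pattern.

The positions of the stars and constants after each layer depend only on the pattern. Call a comparator *live* if it receives two stars. Every other comparator routes its inputs in a fixed way, so it can be replaced by wires. Deleting the constant wires leaves a network with the same number of layers, made of the live comparators. It sorts the partial order induced on the stars. We call this operation *pruning*. In particular, it shows that $t_n$ is nondecreasing.

## 3. Deleting two layers

Let $G$ be the multigraph whose vertices are the channels of a sorting network and whose edges are the comparators in its first two layers. It is a union of two matchings, so it is bipartite and has maximum degree at most two.

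**Lemma 1.** For every set $A$ of channels, there is a pattern with star set $A$ whose live comparators in the first two layers are exactly the edges of $G[A]$.

*Proof.* Give a channel outside $A$ the value $+\infty$ if it is the maximum output of a first-layer comparator, and $-\infty$ otherwise. The first layer leaves this pattern unchanged. Hence the stars occupy $A$ on entering each of the first two layers. ∎

**Proof of Theorem A.** Since $G$ is bipartite, it has an independent set $A$ of size $\lceil n/2\rceil\ge2$. Prune with the pattern of Lemma 1. The result is a sorting network on $|A|$ channels with no comparator in its first two layers. It needs at least $t_{|A|}$ further layers. ∎

## 4. What the last layers cannot do

We record three tests. Ranks always refer to inputs with distinct entries.

**Lemma 2.** Suppose that a network $N$, followed by two more layers, sorts $P$.

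- **(R)** At the output of $N$, no rank can occur on five different channels, and no channel can carry five different ranks.
- **(T3)** If a pattern has exactly three stars, pairwise incomparable in $P$, then $N$ has a live comparator.
- **(T5)** Suppose a pattern has exactly five stars, split into two nonempty groups with no relation of $P$ between them. Then some comparator of $N$ compares values from different groups.

*Proof.* Through two layers, each input reaches at most four outputs, and each output is reached from at most four inputs. This gives (R). Test (T3) follows by pruning, since $t_3\ge3$.

For (T5), prune and suppose that $N$ never joins the groups. Fix a strict ordering within each group that respects $P$, and interleave the groups arbitrarily. The outputs of $N$ then form two fixed chains, in every possible interleaving. If the lengths are one and four, the single channel carries five ranks. If they are two and three, the median occurs on all five channels. Both contradict (R). ∎

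The next lemma is a variant of the classical fact that sorting five inputs needs nine comparators [6]. We prove it directly.

**Lemma 3.** Suppose a five-channel network sorts a partial order generated by $k$ inequalities. Then at least $3-k$ comparators precede its last three layers.

*Proof.* Suppose that $j$ comparators precede those layers and $j+k\le2$. Fix an admissible input with distinct entries, and record the $j$ inequalities these comparators find. All inputs satisfying these and the original $k$ inequalities are rearranged in the same way by the $j$ comparators. Thus the last three layers alone sort a partial order generated by at most two inequalities.

Let $X$ be the first of these layers, and name the channels $a,b,c,d,e$. After adding inequalities if necessary and using duality, there are three cases.

*Case $a\le b$, $c\le d$.* Prepending one layer gives a sorting network of depth four, contradicting $t_5\ge5$.

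*Case $a\le b\le c$.* By (T5), $X$ joins the chain to $d$ or $e$. So it does not compare $d$ with $e$. Some element of the chain is compared with neither. Taking that element, $d$ and $e$ as stars contradicts (T3).

*Case $a\le b$, $a\le c$.* The layer $X$ must match $b,c,d,e$ in two pairs. Otherwise three of them are pairwise uncompared, and setting $a=-\infty$ and the fourth to $+\infty$ contradicts (T3). Hence $a$ is idle.

The median can lie on $a$: take $d,e<a<b,c$. If instead $a$ is smallest, the median is the second smallest of four unrestricted values. It can then leave $X$ on either output of either comparator. These five positions contradict (R). ∎

**Lemma 4.**

1. $t_7\ge6$.
2. A five-layer sorting network on six channels has at least five comparators in its first two layers.

*Proof.* By Lemmas 1 and 3, in a five-layer sorting network every five vertices of $G$ span at least three edges.

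With seven vertices, an independent set of size four and any fifth vertex span at most two edges. This proves (1).

With six vertices and at most four edges, deleting a vertex of maximum degree leaves at most two edges. This proves (2). ∎

## 5. Eleven channels

We use the following statement, proved in Section 6.

**Lemma 5.** Let $a,u,v$ be distinct channels of a five-layer network on seven channels. If $a$ is idle in the first two layers, the network does not sort the partial order generated by $a\le u$ and $a\le v$.

**Proof of Theorem B.** Suppose that seven layers sort eleven channels. Two-colour $G$. A colour class of size at least seven would give $t_7\le5$ by Lemma 1, so the classes have sizes six and five.

Apply Lemma 1 to the larger class, and call the other five channels *extras*. Every comparator in layers 1 and 2 joins a star to a constant. Layers 3–7 prune to a sorting network on six channels. By Lemma 4(2), live comparators account for at least ten of the twelve passages of a star through layers 3 and 4. Thus **at most two comparators in layers 3 and 4 join a star to a constant.**

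For each extra $z$, consider a separate run in which its constant is replaced by a finite *marked value*. Choose this value below all six stars if the constant was $-\infty$, and above them if it was $+\infty$. The six stars move as before.

In layers 1 and 2, the marked value meets only stars, so it follows the path of the constant it replaced. The five runs therefore put their marked values on five different channels after layer 2. A given channel entering layer 3 is marked in at most one run. Consequently, a given channel entering layer 4 is marked in at most two runs.

It follows that the marked value meets a star in layer 3 or 4 in at most $2\cdot2=4$ runs. Choose an extra $z$ for which it does not. By duality, assume its constant was $-\infty$.

In layers 1 and 2, this marked value meets at most two stars, and the six stars do not meet each other. These layers therefore route all seven finite values in the same way whenever the marked value is no larger than the stars it meets. Prune the four remaining constants from layers 3–7. We obtain a five-layer network sorting a partial order $a\le u$, $a\le v$ on seven channels, with $a$ idle in its first two layers. This contradicts Lemma 5. ∎

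## 6. Proof of Lemma 5

Suppose such a network exists. Extend the matching in its first layer to a partition of the six channels other than $a$ into pairs. We can name the outputs so that the remaining four layers sort the partial order
$$b\le B,\qquad c\le C,\qquad d\le D,$$
together with

- **Type I:** $a\le B$ and $a\le C$, if $u,v$ lie in different pairs;
- **Type II:** $a\le b$, if $u,v$ form a pair.

Indeed, every such vector is a first-layer output of an admissible input. In Type I, feed the larger value of the relevant pair to $u$ or $v$. If that pair has no comparator, name $u$ or $v$ as its upper element. In Type II, feed the values $b,B$ to $u,v$.

Call the next two layers $M$ and $X$. Two more layers follow them, and $a$ is idle in $M$. A comparator of $M$ within one of the three pairs acts as a fixed permutation on our inputs, so we may delete it and relabel.

We say that $X$ *hits* a triple of channels if it compares two of them. If three incomparable stars pass through $M$ without a live comparator, then (T3) says that $X$ hits the channels on which they arrive. We write $x\sim y$ when $X$ compares $x$ with $y$.

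### Type I

Set $B=C=+\infty$ and take $a,b,c,d,D$ as stars. Their only relation is $d\le D$. By Lemma 3, $M$ has two comparators on $b,c,d,D$. Up to symmetry, they are $p=\{b,d\}$ and $r=\{c,D\}$.

Now take $a,b,c$ as stars, still with $B=C=+\infty$. The three admissible constant assignments to $(d,D)$ show that $X$ hits each of
$$\{a,p^+,r^+\},\qquad \{a,p^+,r^-\},\qquad \{a,p^-,r^-\}.$$
If $a\sim p^+$, the third triple forces $r^-\sim p^-$. If $a\sim r^-$, the first forces $p^+\sim r^+$. The remaining way to hit the middle triple is $p^+\sim r^-$. This would force both $a\sim r^+$ and $a\sim p^-$, which is impossible.

Finally, take $B,c,d$ as stars, with $a=b=-\infty$ and $C=D=+\infty$. They arrive on $\{w,r^-,p^+\}$, where $w\notin\{a,p^\pm,r^\pm\}$. Neither of the two possibilities for $X$ hits this triple, a contradiction.

### Type II

Here $a\le b\le B$ is a chain. We first determine $M$. By Lemma 3, every five-star pattern whose stars have two generating inequalities has a live comparator in $M$.

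The stars $a,c,C,d,D$ show that $M$ joins the pairs $\{c,C\}$ and $\{d,D\}$. It cannot join them twice. If it did, the stars $a,b,B,c$ and the element of $\{d,D\}$ not compared with $c$ would have no live comparator.

Let $r=\{e,f\}$ be the unique comparator joining the pairs, and write
$$\{e,e'\}=\{c,C\},\qquad \{f,f'\}=\{d,D\}.$$
The stars $a,b,e,e',f'$ force $b$ to be compared with $e'$ or $f'$. Exchanging the names of the pairs if necessary, assume it is $e'$. The stars $a,b,B,e,f'$ then force $B$ to be compared with $f'$. Thus $M$ consists of
$$p=\{b,e'\},\qquad q=\{B,f'\},\qquad r=\{e,f\}.$$

Put $\gamma=+$ if $e'=C$, and $\gamma=-$ otherwise. Put $\delta=+$ if $f'=D$, and $\delta=-$ otherwise.

In each row of the following table, the partial order determines the constants. A star meeting $+\infty$ leaves on the minimum output, and a star meeting $-\infty$ leaves on the maximum output.

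| Row | Stars before $M$ | Their channels after $M$ |
|---|---|---|
| 1 | $a,e',f'$ | $a,\ p^-,\ q^-$ |
| 2 | $a,e,f'$ | $a,\ r^\delta,\ q^-$ |
| 3 | $a,e',f$ | $a,\ p^-,\ r^\gamma$ |
| 4 | $b,e,f'$ | $p^{-\gamma},\ r^\delta,\ q^-$ |
| 5 | $B,e',f$ | $q^{-\delta},\ p^+,\ r^\gamma$ |
| 6 | $\{a,b\}$ and $\{e,f,f'\}$ | $\{a,p^{-\gamma}\}$ and $\{r^-,r^+,q^-\}$ |

By (T3), $X$ hits the triples in rows 1–5. By (T5), it joins the two groups in row 6. Rows 2 and 4 leave three cases.

**Case 1: $a\sim r^\delta$ and $p^{-\gamma}\sim q^-$.** Row 1 forces $\gamma=+$. Row 3 then forces $\delta=+$. The triple in row 5 is now $\{q^-,p^+,r^+\}$, which is not hit.

**Case 2: $a\sim q^-$ and $p^{-\gamma}\sim r^\delta$.** Row 3 forces $p^-\sim r^\gamma$. For either value of $\gamma$, this is compatible with $p^{-\gamma}\sim r^\delta$ only if $\delta=+$. The triple in row 5 is now $\{q^-,p^+,r^\gamma\}$, which is not hit.

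**Case 3: $r^\delta\sim q^-$.** Row 1 forces $a\sim p^-$. Row 6 then forces $\gamma=-$ and $p^+\sim r^{-\delta}$. If $\delta=-$, the triple $\{q^+,p^+,r^-\}$ in row 5 is not hit. Hence $\delta=+$, and both layers are determined:
$$M:\quad p=\{b,c\},\quad q=\{B,D\},\quad r=\{C,d\},$$
$$X:\quad a\sim p^-,\qquad q^-\sim r^+,\qquad p^+\sim r^-.$$
The following admissible inputs put rank 4 on five different outputs of $X$.

| $(a,b,B;\ c,C;\ d,D)$ | Output carrying 4 |
|---|---|
| $(4,5,6;\ 1,2;\ 3,7)$ | $\max(a,p^-)$ |
| $(5,6,7;\ 1,2;\ 3,4)$ | $\max(q^-,r^+)$ |
| $(1,2,4;\ 3,5;\ 6,7)$ | $\min(q^-,r^+)$ |
| $(1,4,5;\ 2,3;\ 6,7)$ | $\max(p^+,r^-)$ |
| $(1,2,3;\ 4,5;\ 6,7)$ | $\min(p^+,r^-)$ |

This contradicts (R), and completes the proofs of Lemma 5 and Theorem B. ∎

## 7. A short proof of the block theorem

This section is independent of the preceding ones. Consider a standard sorting network of depth $d$. Its *$k$-blocks* are the connected components of the graph on the channels formed by the comparators after layer $k$. The network is *non-redundant* if every comparator swaps its values on some input.

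**Theorem E** ([3, Theorem 2])**.** In a non-redundant standard sorting network, every $k$-block is an interval of channels. Every comparator in layer $k$ lies within one $k$-block or joins two adjacent $k$-blocks.

*Proof.* Use permutations of $1,\dots,n$ as inputs. The values that can occur at a given point of the network form an interval of integers, a classical observation [6, §5.3.4, exercises]. To see this, note that any two permutations are connected by exchanges of consecutive values. Such an exchange changes every input by at most one, and taking minima and maxima preserves this bound. The sorted input shows that the interval at any point of channel $i$ contains $i$.

Now use downward induction on $k$. The $d$-blocks are singletons. Suppose the $k$-blocks are intervals, and let a comparator in layer $k$ join $i\in I$ to $j\in J$, where $I<J$ are distinct $k$-blocks.

After layer $k$, values cannot leave their blocks, so each block carries exactly its own channel numbers. Both inputs of the comparator therefore always lie in $I\cup J$. If there were a gap between $I$ and $J$, the interval property would confine the input on $i$ to $I$ and the input on $j$ to $J$. The comparator would never swap.

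Thus $I$ and $J$ are adjacent. It follows that the $(k-1)$-blocks are intervals too. ∎

Taking $k=d$ shows that every comparator in the last layer joins adjacent channels.

## 8. What is not proved

For $17\le n\le20$, Theorem A reduces the problem to nine or ten channels, where seven layers suffice. The recurrence alone therefore cannot give the tenth layer. For these four values, including the optimality statement $t_{17}=10$, the lower bound of ten still rests on the computation in [3, 4]. We have also not reproved the upper bounds in those papers.
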